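\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,a4wide,natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsb}{\boldsymbol{\varepsilon}}
\newcommand{\alfab}{\boldsymbol{\alpha}}
\newcommand{\thetab}{\boldsymbol{\theta}}
\newcommand{\vthb}{\boldsymbol{\vartheta}}
\newcommand{\psib}{\boldsymbol{\psi}}
\newcommand{\Psib}{\boldsymbol{\Psi}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\suman}{\sum_{i=1}^{n}}
\newcommand{\assF}{$(\mathbf{F}_{\beta})$}
\newcommand{\assms}{$(\mathbf{ms}_{\beta})$}

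\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Pseudo-likelihood estimation from residuals]{A short proof of the oracle
property of the maximum pseudo-likelihood estimator based on residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns copula models whose margins follow parametric location-scale
regressions. Omelka, Hudecov\'a and Neumeyer proved that the maximum
pseudo-likelihood estimator of the copula parameter has the same first-order
behaviour whether it is computed from the residuals or from the unobserved
errors, even if the score function is unbounded. We give a short proof of their
theorem that uses no empirical process theory. Conditionally on one observation,
its rank lies between two binomial variables, and the theorem follows from their
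means and variances by dominated convergence. The proof also needs fewer
assumptions. The continuity, monotonicity and doubling conditions on the error
densities are dropped, and a second moment of the covariate envelope is always
enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Yb=(Y_1,\dots,Y_d)^\top$ be a response observed together with a
covariate~$\Xb$. Suppose that $\Xb$ acts on each $Y_j$ through a location-scale
regression and leaves the copula $C$ of the regression errors unchanged. One
then fits the $d$ regressions first and estimates $C$ from the ranks of the
residuals. The question is whether the first step affects the second.

For the empirical copula it does not, to first order. This was shown by
\citet{GOV2015} and extended by \citet{CGO2019} and \citet{NO2025}, among
others. If $C$ belongs to a parametric family, the usual estimator is the maximum
pseudo-likelihood estimator \citep{GGR1995,Tsukahara2005}. Write
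$\widehat\alfab_n$ for this estimator when it is computed from the residuals, and
$\widetilde\alfab_n$ when it is computed from the errors. The corresponding
oracle property is
\begin{equation}\label{eq:oracle}
 \sqrt n\,(\widehat\alfab_n-\widetilde\alfab_n)=o_P(1).
\end{equation}
It is not a direct consequence of the results on the empirical copula, because
the scores of most standard families are unbounded.

Results of this kind go back to \citet{CF2006} and \citet{Chan2009}, who worked
with time series. For independent observations and parametric regressions,
\eqref{eq:oracle} is the main theorem of \citet{OHN2021}. We refer to that paper
as OHN and use the statements and numbering of its preprint of March 2019. Later,
\citet{ZGV2020} treated the Gaussian copula with linear regressions, and
\citet{ZGV2022} treated general families with non- and semiparametric
regressions. The proof in OHN takes thirteen lemmas. Its core is a weighted
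expansion of the empirical distribution function of the residuals, uniform far
into the tails, which is derived from a bracketing central limit theorem
\citep[Theorem~2.11.11]{vdVW1996}.

We show that no such expansion is needed. The estimating function is an average
over the observations. If the estimated regression parameter is replaced by a
supremum over a neighbourhood of radius $O(n^{-1/2})$, the errors made in
linearising its terms become identically distributed. It is therefore enough to
control \emph{one} of them in mean. Given the observation in question, its rank
is squeezed between two binomial variables. Their first two moments yield both
the limit of the linearisation error and an integrable bound for it, so dominated
convergence applies.

Several ingredients are borrowed. Linearising a rank statistic around the true
uniform variables is the method of \citet{CS1958} and \citet{RSZ1972}.
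Conditioning on one observation and projecting are familiar from
\citet{Hajek1968}. Uniformity in a regression parameter is obtained from
monotonicity and a finite grid, as in \citet{Koul1969} and \citet{Bickel1975}.
From OHN we keep the idea of setting aside a few exceptional observations and
bounding their contribution by that of the most extreme ranks. The cancellation
behind \eqref{eq:oracle} is also the one found there and in the earlier papers.
What is new, to our knowledge, is that the conditional bound of
Lemma~\ref{lem:one}(i) can replace the whole weighted empirical process argument.

Section~\ref{sec:main} states the assumptions and the results and checks that
they contain those of OHN. Section~\ref{sec:disc} discusses the scope of the
method. The proofs are in the Appendices.

\section{Main result}\label{sec:main}

Let $(\Yb_i,\Xb_i)$, $i=1,\dots,n$, be independent copies of $(\Yb,\Xb)$. For
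$j=1,\dots,d$ we are given an increasing transformation $T_j$ and functions
$m_j$ and $s_j$, and we put
\[
 e_{ji}(\vthb)=\frac{T_j(Y_{ji})-m_j(\Xb_i;\vthb)}{s_j(\Xb_i;\vthb)},
 \qquad \vthb\in\RR^{p_j}.
\]
The errors are $\eps_{ji}=e_{ji}(\thetab_j)$, where $\thetab_j$ is the true
parameter. The residuals are $\widehat\eps_{ji}=e_{ji}(\widehat\thetab_j)$, where
$\widehat\thetab_j$ is an estimator. The vector
$\epsb_i=(\eps_{1i},\dots,\eps_{di})^\top$ is independent of $\Xb_i$. (In OHN this
is expressed by two requirements: each error is independent of $\Xb$, and the
conditional copula does not depend on $\Xb$.) Let $F_j$ be the distribution
function of $\eps_{ji}$ and $U_{ji}=F_j(\eps_{ji})$. The vector
$\Ub_i=(U_{1i},\dots,U_{di})^\top$, or generically $\Ub$, has distribution
function $C$. Its density is the member $c(\cdot;\alfab)$ of a family of copula
densities $\{c(\cdot;\ab):\ab\in\Theta\}$, $\Theta\subset\RR^p$.

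The pseudo-observations $\widehat\Ub_i$ and $\widetilde\Ub_i$ have the components
\[
 \widehat U_{ji}=\frac1{n+1}\sum_{k=1}^n\ind\{\widehat\eps_{jk}\le\widehat\eps_{ji}\},
 \qquad
 \widetilde U_{ji}=\frac1{n+1}\sum_{k=1}^n\ind\{\eps_{jk}\le\eps_{ji}\}.
\]
With $\psib(\ub;\ab)=\partial\log c(\ub;\ab)/\partial\ab$, the estimators
$\widehat\alfab_n$ and $\widetilde\alfab_n$ are roots of, respectively,
\begin{equation}\label{eq:score}
 \suman\psib(\widehat\Ub_i;\ab)=\mathbf 0
 \qquad\text{and}\qquad
 \suman\psib(\widetilde\Ub_i;\ab)=\mathbf 0 .
\end{equation}

The letter $K$ denotes a finite constant that may change from line to line. We
write
\[
 w(u)=\min\{u,1-u\},\qquad W(\ub)=\max_{1\le j\le d}\frac1{w(u_j)} .
\]
Since the margins of $\Ub$ are uniform, $\E\,W(\Ub)^\kappa<\infty$ for every
$\kappa<1$. The assumptions below involve a number $\beta\in[0,\frac12)$.

\subsection{Assumptions on the marginal distributions}\mbox{}

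\smallskip\noindent\textbf{Assumption} \assF: Each $F_j$ has a density $f_j$, and
\[
 (1+|y|)\,f_j(y)\le K\,w\big(F_j(y)\big)^{\beta}\qquad\text{for almost all }y\in\RR .
\]

\begin{remark}\label{rem:F}
Assumption $(\mathbf F_{j\eps})$ of OHN requires this bound at the points
$y=F_j^{-1}(u)$, with $u(1-u)$ in place of $w(u)$. As
$\eps_{ji}=F_j^{-1}(U_{ji})$ almost surely, it implies \assF, and hence also
$(\mathbf F_0)$. Its further conditions (continuity, monotonicity in the tails
and two doubling inequalities) are not used here.
\end{remark}

\subsection{Assumptions on \texorpdfstring{$m_j$ and $s_j$}{mj and sj}}\mbox{}

\smallskip\noindent\textbf{Assumption} \assms: For each $j$ we have
$\sqrt n(\widehat\thetab_j-\thetab_j)=O_P(1)$. On an open ball $\mathcal B_j$
centred at $\thetab_j$, the functions $m_j(\xb;\cdot)$ and $s_j(\xb;\cdot)>0$ are
differentiable, and their gradients satisfy
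\[
 \max\big\{\|m_j'(\xb;\vthb)\|,\|s_j'(\xb;\vthb)\|\big\}\le M(\xb)\,s_j(\xb;\vthb)
\]
for all $\xb$ in the support of $\Xb$. Here $M\ge1$ and
$\E\,M(\Xb)^{1/(1-\beta)}<\infty$.

\begin{remark}\label{rem:ms}
Assumption $\boldsymbol{(ms)}$ of OHN provides envelopes $M_1,\dots,M_d$ with a
finite moment of order $r\ge2$. It implies \assms\ for every $\beta<\frac12$,
with $M=\max\{1,M_1,\dots,M_d\}$. We do not use its continuity condition on
$m_j'$ and $s_j'$, nor its uniform lower bound on $s_j$.
\end{remark}

\subsection{Assumptions on the copula family}

Let $\eta\in[0,1)$, and write $\varphi^{(j)}=\partial\varphi/\partial u_j$.

\begin{itemize}
\item[\textbf{C1.}] For every $\ub\in(0,1)^d$, the function $\log c(\ub;\cdot)$ is
twice differentiable on an open ball $\mathcal U\subset\Theta$ centred at
$\alfab$. The matrix $\dot\psib=\partial\psib/\partial\ab^\top$ is continuous on
$(0,1)^d\times\mathcal U$, and $\|\dot\psib(\ub;\ab)\|\le K\,W(\ub)^\eta$ there.
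\item[\textbf{C2.}] The matrix $I(\alfab)=-\E\,\dot\psib(\Ub;\alfab)$ is
nonsingular.
\item[\textbf{C3.}] There is $\beta_1\in[0,\beta)$ such that each component
$\varphi$ of $\psib(\cdot;\alfab)$ has partial derivatives on $(0,1)^d$ and
\[
 |\varphi(\ub)|\le K\,W(\ub)^{\beta_1},\qquad
 |\varphi^{(j)}(\ub)|\le K\,w(u_j)^{-\beta}\,W(\ub)^{\eta},\quad j=1,\dots,d.
\]
\end{itemize}
Assumption C3 forces $\beta>0$. For $\beta=0$ we use the following instead.
\begin{itemize}
\item[\textbf{C4.}] Each component of $\psib(\cdot;\alfab)$ has bounded partial
derivatives on $(0,1)^d$.
\end{itemize}

\begin{remark}\label{rem:C}
The $\mathcal J$-functions of OHN are bounded by $KW^\eta$ for some $\eta<1$. Thus
C1 and C2 follow from the smoothness, domination and invertibility assumptions in
either of their two theorems. Their Theorem~1 further assumes the bounds in C3,
with an exponent $\beta_2$ in place of $\beta$, together with
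\[
 \beta>\max\big\{\beta_1+\tfrac1{r-1},\,\beta_2\big\}.
\]
This implies C3, and it can hold only if $r>3$. Their Theorem~2 assumes C4. We do
not use their identifiability assumption.
\end{remark}

\subsection{Main results}

By Remarks~\ref{rem:F}--\ref{rem:C}, the following statements contain Theorem~1,
Theorem~2 and Corollary~1 of OHN.

\begin{theorem}\label{thm:1}
Let $\beta\in(0,\frac12)$ and assume \assF, \assms, C1, C2 and C3. Then, with
probability tending to one, the equations \eqref{eq:score} have consistent roots
$\widehat\alfab_n$ and $\widetilde\alfab_n$. Any two such sequences of roots
satisfy \eqref{eq:oracle}.
\end{theorem}

\begin{theorem}\label{thm:2}
The conclusion of Theorem~\ref{thm:1} also holds under $(\mathbf F_0)$,
$(\mathbf{ms}_0)$, C1, C2 and C4.
\end{theorem}

\begin{corollary}\label{cor:1}
Under the assumptions of either theorem, $\sqrt n(\widehat\alfab_n-\alfab)$ is
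asymptotically normal with mean zero and covariance matrix
$I(\alfab)^{-1}\,\mathsf{var}\big(\widetilde\psib(\Ub)\big)\,I(\alfab)^{-1}$, where
\[
 \widetilde\psib(\ub)=\psib(\ub;\alfab)+\sum_{j=1}^d\int
 \big(\ind\{u_j\le v_j\}-v_j\big)\,\psib^{(j)}(\vb;\alfab)\,\mathrm dC(\vb).
\]
\end{corollary}

\section{Conclusions and further discussion}\label{sec:disc}

The proof gives each assumption a single main role. Assumption \assF\ says that
the rank of an observation at level $u$, divided by $n$, moves by about
$n^{-1/2}w(u)^\beta$ when errors are replaced by residuals. This offsets the
factor $w(u_j)^{-\beta}$ in the derivative of the score. The linearisation can
fail for a fraction $n^{-1/(2(1-\beta))}$ of the observations, and the condition
$\beta_1<\beta$ makes these negligible. Finally, the linear effect of
$\widehat\thetab_j$ on a rank has conditional mean zero given the errors, because
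the errors are independent of the covariate.

The method relies on independent observations and on a finite-dimensional
regression parameter. As it stands, it covers neither time series nor the
nonparametric regressions of \citet{ZGV2022}, and it gives no rate in
\eqref{eq:oracle}. For the finite-sample behaviour of the estimator, including
cases in which the assumptions fail, see the simulations in OHN.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Proofs of the main results}

Assumptions \assF\ and \assms\ are in force throughout the Appendices. Fix $L>0$
and let $\Tc$ be the set of all $\tb=(\tb_1,\dots,\tb_d)$ with
$\tb_j\in\RR^{p_j}$ and $\|\tb_j\|\le L$. Take $n$ so large that
$\thetab_j+\tb_j/\sqrt n\in\mathcal B_j$ for all such $\tb$. The constants $K$ may
depend on $L$, but not on $n$ or on the data. We complete the probability space,
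so that suprema over $\Tc$ are measurable.

Let $\Rb_i(\tb)$ be the vector of normalised ranks
\[
 R_{ji}(\tb)=\frac1{n+1}\sum_{k=1}^n
 \ind\big\{e_{jk}(\thetab_j+\tb_j/\sqrt n)\le e_{ji}(\thetab_j+\tb_j/\sqrt n)\big\}.
\]
Then $\widetilde\Ub_i=\Rb_i(\mathbf 0)$ and $\widehat\Ub_i=\Rb_i(\widehat\tb)$, where
$\widehat\tb_j=\sqrt n(\widehat\thetab_j-\thetab_j)$. Put
\[
 \tau=\frac1{1-\beta}\in[1,2),\quad h_i=\frac{M(\Xb_i)}{\sqrt n},\quad
 w_{ji}=w(U_{ji}),\quad \Delta_{ji}=\sup_{\tb\in\Tc}|R_{ji}(\tb)-U_{ji}| .
\]
With $b_j(\xb,y)=\{m_j'(\xb;\thetab_j)+y\,s_j'(\xb;\thetab_j)\}/s_j(\xb;\thetab_j)$
and $\bar b_j(y)=\E\,b_j(\Xb,y)$, define
\[
 G_{ji}=\frac1{\sqrt n}\sum_{k\ne i}\big(\ind\{U_{jk}\le U_{ji}\}-U_{ji}\big),
 \qquad
 A_{ji}=f_j(\eps_{ji})\big\{\bar b_j(\eps_{ji})-b_j(\Xb_i,\eps_{ji})\big\}.
\]
Write $\Pr_1$ and $\E_1$ for probability and expectation given $(\Xb_1,\epsb_1)$.
Statements about them are meant for almost every value of $(\Xb_1,\epsb_1)$. As
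$\|b_j(\xb,y)\|\le M(\xb)(1+|y|)$, we have
\begin{equation}\label{eq:GA}
 \E_1G_{j1}^2\le w_{j1},\qquad
 \|A_{j1}\|\le K\,M(\Xb_1)\,w_{j1}^\beta,\qquad
 \E(A_{j1}\mid\epsb_1)=\mathbf 0 .
\end{equation}
These quantities do not involve the estimators $\widehat\thetab_j$, and they are
defined symmetrically in the observations. So it will be enough to study $i=1$.

The first lemma contains all that we need to know about the ranks. It is proved
in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:one}
For each $j$ the following statements hold.
\begin{itemize}
\item[(i)] $(\E_1\Delta_{j1}^2)^{1/2}\le K\,(h_1w_{j1}^\beta+h_1^\tau)$.
\item[(ii)] $\sup_{\tb\in\Tc}\big|\sqrt n\{R_{j1}(\tb)-U_{j1}\}-G_{j1}
 -A_{j1}^\top\tb_j\big|\to0$ in $\Pr_1$-probability.
\item[(iii)] Almost surely, for all $\tb\in\Tc$, no value occurs more than
$p_j+1$ times among $R_{j1}(\tb),\dots,R_{jn}(\tb)$.
\end{itemize}
\end{lemma}

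Since $\tau=1+\tau\beta$, part (i) gives
\begin{equation}\label{eq:Delta}
 \E_1\Delta_{j1}^2\le K\,h_1^2\,w_{j1}^{2\beta}\qquad\text{if } h_1^\tau\le w_{j1}.
\end{equation}
Call the index $i$ \emph{regular} if
\[
 h_i^\tau\le w_{ji}\quad\text{and}\quad\Delta_{ji}\le w_{ji}/2
 \qquad\text{for all }j,
\]
and let $\chi_i$ be the indicator of this event. If $i$ is regular, then every
point $\ub$ of the box with opposite corners $\Ub_i$ and $\Rb_i(\tb)$ satisfies
\begin{equation}\label{eq:box}
 w(u_j)\ge w_{ji}/2\quad\text{for all }j,\qquad W(\ub)\le2\,W(\Ub_i).
\end{equation}
The next lemma disposes of the other indices.

\begin{lemma}\label{lem:irr}
For each $\kappa\in[0,1)$,
\[
 \sup_{\tb\in\Tc}\frac1n\suman(1-\chi_i)
 \big\{W(\Rb_i(\tb))^\kappa+W(\Ub_i)^\kappa\big\}
 =O_P\big(n^{-\tau(1-\kappa)/2}\big).
\]
\end{lemma}

\begin{proof}
The variable $w_{j1}$ is uniform on $(0,\frac12)$ and independent of $h_1$. By
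\eqref{eq:Delta}, Chebyshev's inequality and the identity $2+\tau(2\beta-1)=\tau$,
\[
 \pi_n:=\Pr(\chi_1=0)
 \le K\,\E\Big[h_1^\tau+h_1^2\int_{h_1^\tau}^\infty u^{2\beta-2}\,\mathrm du\Big]
 \le K\,\E\,h_1^\tau\le K\,n^{-\tau/2}.
\]
So the number $N$ of irregular indices is $O_P(n^{1-\tau/2})$. The values of
$w(R_{ji}(\tb))$ have the form $l/(n+1)$ with an integer $l\ge1$. By
Lemma~\ref{lem:one}(iii), each of them occurs for at most $2(p_j+1)$ indices $i$.
Hence, for all $\tb$,
\[
 \frac1n\suman(1-\chi_i)\,w(R_{ji}(\tb))^{-\kappa}
 \le\frac Kn\sum_{l=1}^N\Big(\frac{n+1}{l}\Big)^{\kappa}
 \le K\Big(\frac Nn\Big)^{1-\kappa}.
\]
Similarly, among events of probability $\pi_n$, the integral of
$w_{j1}^{-\kappa}$ is largest over $\{w_{j1}\le\pi_n/2\}$. Thus
$\E[(1-\chi_1)w_{j1}^{-\kappa}]\le K\pi_n^{1-\kappa}$. Summing over $j$ completes
the proof.
\end{proof}

\subsection{Statistics based on the ranks of residuals}

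\begin{lemma}\label{lem:lln}
Assume C1. For every sequence $r_n\downarrow0$,
\[
 \sup_{\tb\in\Tc,\ \|\ab-\alfab\|\le r_n}
 \Big\|\frac1n\suman\dot\psib(\Rb_i(\tb);\ab)+I(\alfab)\Big\|=o_P(1).
\]
\end{lemma}

\begin{proof}
By the law of large numbers it suffices to show that the average of
$\|\dot\psib(\Rb_i(\tb);\ab)-\dot\psib(\Ub_i;\alfab)\|$ is uniformly $o_P(1)$. For
the irregular indices this is Lemma~\ref{lem:irr} with $\kappa=\eta$. The
contribution of the regular indices has a supremum with expectation at most
\[
 \E\Big[\chi_1\sup_{\tb,\ab}
 \big\|\dot\psib(\Rb_1(\tb);\ab)-\dot\psib(\Ub_1;\alfab)\big\|\Big].
\]
The integrand tends to zero in probability, by Lemma~\ref{lem:one}(i) and the
continuity of $\dot\psib$. By \eqref{eq:box} it is at most $KW(\Ub_1)^\eta$, so
dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:exp}
Assume either C3, or C4 and $\beta=0$. For each component $\varphi$ of
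$\psib(\cdot;\alfab)$,
\[
 \sup_{\tb\in\Tc}\Big|\frac1{\sqrt n}\suman\varphi(\Rb_i(\tb))-S_n(\varphi)\Big|=o_P(1),
\]
where
\[
 S_n(\varphi)=\frac1{\sqrt n}\suman\varphi(\Ub_i)
 +\sum_{j=1}^d\frac1n\suman\varphi^{(j)}(\Ub_i)\,G_{ji}.
\]
\end{lemma}

\begin{proof}
First assume C3. Put
\[
 D_i(\tb)=\sqrt n\big\{\varphi(\Rb_i(\tb))-\varphi(\Ub_i)\big\},\qquad
 \rho_i=\sup_{\tb\in\Tc}\Big|\chi_iD_i(\tb)
 -\sum_{j=1}^d\varphi^{(j)}(\Ub_i)\big(G_{ji}+A_{ji}^\top\tb_j\big)\Big|.
\]
The supremum in the lemma is at most
\begin{equation}\label{eq:three}
 \sup_{\tb\in\Tc}\frac1n\suman(1-\chi_i)|D_i(\tb)|
 +L\sum_{j=1}^d\Big\|\frac1n\suman\varphi^{(j)}(\Ub_i)A_{ji}\Big\|
 +\frac1n\suman\rho_i .
\end{equation}

\smallskip\noindent\textit{The first term.} By Lemma~\ref{lem:irr} with
$\kappa=\beta_1$, it is $O_P(n^{1/2-\tau(1-\beta_1)/2})$. This is $o_P(1)$ because
$\beta_1<\beta$.

\smallskip\noindent\textit{The second term.} By \eqref{eq:GA}, the independent and
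identically distributed vectors $\varphi^{(j)}(\Ub_i)A_{ji}$ are bounded by
$KM(\Xb_i)W(\Ub_i)^\eta$. This bound is integrable, as its two factors are
independent. By \eqref{eq:GA} again the vectors have mean zero, so the law of
large numbers applies.

\smallskip\noindent\textit{The third term.} Its expectation is $\E\rho_1$. Having
locally bounded partial derivatives, $\varphi$ is locally Lipschitz. By
Rademacher's theorem it is differentiable almost everywhere, and hence almost
surely at $\Ub_1$. By Lemma~\ref{lem:one}(i), $\sqrt n\,\Delta_{j1}$ is bounded in
$\Pr_1$-probability and $\Pr_1(\chi_1=1)\to1$. Lemma~\ref{lem:one}(ii) and the
definition of differentiability now give
\begin{equation}\label{eq:rho0}
 \rho_1\to0\quad\text{in $\Pr_1$-probability}.
\end{equation}
Next, apply the mean value theorem one coordinate at a time. By \eqref{eq:box},
\[
 \chi_1|D_1(\tb)|\le K\,W(\Ub_1)^\eta\sum_{j=1}^d
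 w_{j1}^{-\beta}\,\chi_1\sqrt n\,\Delta_{j1}.
\]
Together with \eqref{eq:Delta}, \eqref{eq:GA} and $w_{j1}^{1/2}\le w_{j1}^\beta$,
this yields
\begin{equation}\label{eq:rho2}
 (\E_1\rho_1^2)^{1/2}\le K\,M(\Xb_1)\,W(\Ub_1)^\eta .
\end{equation}
The right-hand side does not depend on $n$. So $\rho_1$ is uniformly integrable
under $\Pr_1$, and \eqref{eq:rho0} gives $\E_1\rho_1\to0$. The right-hand side is
also integrable, so $\E\rho_1\to0$ by dominated convergence.

\smallskip
Now assume C4 and $\beta=0$, and repeat the argument with every $\chi_i$ replaced
by $1$. The first term of \eqref{eq:three} is then absent. Moreover,
$|D_1(\tb)|\le K\sum_j\sqrt n\,\Delta_{j1}$, and Lemma~\ref{lem:one}(i) reads
$\E_1\Delta_{j1}^2\le Kh_1^2$. Thus \eqref{eq:rho2} holds again, and the rest is
unchanged.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:1} and~\ref{thm:2} and of
Corollary~\ref{cor:1}}

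\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Under either C3 or C4, $\psib(\Ub;\alfab)$ is square integrable. It is also
centred. Indeed, $\ab\mapsto\E\log\{c(\Ub;\ab)/c(\Ub;\alfab)\}$ is maximal at
$\alfab$ by Jensen's inequality. It can be differentiated under the expectation,
because $\|\psib(\ub;\ab)\|\le\|\psib(\ub;\alfab)\|+KW(\ub)^\eta$ on $\mathcal U$.
Further, for each component $\varphi$,
\begin{equation}\label{eq:L1}
 \E\big|\varphi^{(j)}(\Ub_1)G_{j1}\big|
 \le\E\big[|\varphi^{(j)}(\Ub_1)|\,w_{j1}^{1/2}\big]\le K\,\E\,W(\Ub)^\eta<\infty .
\end{equation}
Hence the vector $\Sb_n$ with components $S_n(\varphi)$ is $O_P(1)$.

Let $\Psib_n(\ab)$ be either of the two sums in \eqref{eq:score}, divided by $n$.
Choose $r_n\downarrow0$ with $\sqrt n\,r_n\to\infty$, and let $\mathcal U_n$ be the
closed ball with centre $\alfab$ and radius $r_n$. We can make
$\liminf_n\Pr(\widehat\tb\in\Tc)$ arbitrarily close to one by increasing $L$, and
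$\Sb_n$ does not depend on $L$. So Lemmas~\ref{lem:lln} and~\ref{lem:exp} give, for
both choices of $\Psib_n$,
\[
 \sup_{\ab\in\mathcal U_n}
 \Big\|\frac{\partial\Psib_n(\ab)}{\partial\ab^\top}+I(\alfab)\Big\|=o_P(1),
 \qquad \sqrt n\,\Psib_n(\alfab)=\Sb_n+o_P(1).
\]
The map $\Gamma(\ab)=\ab+I(\alfab)^{-1}\Psib_n(\ab)$ therefore has Lipschitz
constant $o_P(1)$ on $\mathcal U_n$, and it moves $\alfab$ by
$O_P(n^{-1/2})=o_P(r_n)$. With probability tending to one it is a contraction of
$\mathcal U_n$ into itself. Its fixed point $\ab_n$ is then the only root of
$\Psib_n$ in $\mathcal U_n$, and
\[
 \ab_n-\alfab=I(\alfab)^{-1}\Psib_n(\alfab)+\Gamma(\ab_n)-\Gamma(\alfab)
 =I(\alfab)^{-1}\Psib_n(\alfab)+o_P(1)\,\|\ab_n-\alfab\| .
\]
It follows that
\begin{equation}\label{eq:rep}
 \sqrt n\,(\ab_n-\alfab)=I(\alfab)^{-1}\Sb_n+o_P(1).
\end{equation}
The leading term is the same for both equations, which proves \eqref{eq:oracle}.
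Finally, any consistent sequence of roots lies in $\mathcal U_n$ with probability
tending to one, provided that $r_n$ decreases slowly enough. It then coincides
with $\ab_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Fix $j$. For a function $g$ with $\|g\|_*:=\E[|g(\Ub_1)|w_{j1}^{1/2}]<\infty$, put
\[
 g^*(u)=\int\big(\ind\{u\le v_j\}-v_j\big)g(\vb)\,\mathrm dC(\vb),\qquad
 Q_n(g)=\frac1n\suman g(\Ub_i)G_{ji}-\frac1{\sqrt n}\sum_{k=1}^ng^*(U_{jk}).
\]
The variable $g^*(U_{j1})$ is centred, and by Minkowski's inequality its $L^2$
norm is at most $\|g\|_*$. With \eqref{eq:GA} this gives $\E|Q_n(g)|\le2\|g\|_*$.
If $g$ is bounded, then
\[
 Q_n(g)=n^{-3/2}\sum_{i\ne k}
 \Big[g(\Ub_i)\big(\ind\{U_{jk}\le U_{ji}\}-U_{ji}\big)-g^*(U_{jk})\Big]+O(n^{-1/2}).
\]
Each bracket is bounded and has mean zero given $\Ub_i$ and also given $\Ub_k$.
Hence $\E\,Q_n(g)^2=O(1/n)$. Since $Q_n$ is linear in $g$, truncation shows that
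$Q_n(g)=o_P(1)$ whenever $\|g\|_*<\infty$. By \eqref{eq:L1} we may take
$g=\varphi^{(j)}$. Thus $\Sb_n=n^{-1/2}\suman\widetilde\psib(\Ub_i)+o_P(1)$, with
centred and square integrable summands. The claim follows from \eqref{eq:rep} and
the central limit theorem.
\end{proof}

\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

\section{The rank of a single residual}\label{app:B}

Here we prove Lemma~\ref{lem:one}. Only one margin is involved, so we drop the
index $j$. In particular, $\tb$ now stands for $\tb_j$.

\smallskip\noindent\textit{Two inequalities.}
Ranks are unchanged by the increasing bijection
$\ell(y)=\int_0^y\mathrm dz/(1+|z|)$ of $\RR$. Put
$Z_k(\tb)=\ell\big(e_k(\thetab+\tb/\sqrt n)\big)$ and $Z_k=\ell(\eps_k)$. The gradient
of $e_k$ is $-(m'+e_ks')/s$, which has norm at most $M(\Xb_k)(1+|e_k|)$. Therefore
\begin{equation}\label{eq:lip}
 |Z_k(\tb)-Z_k(\tb_0)|\le h_k\|\tb-\tb_0\| .
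\end{equation}
For $|\delta|\le L$ define
\[
 J_k(\tb,\delta)=\ind\big\{Z_k(\tb)\le Z_1(\tb)+\delta(h_1+h_k)\big\},\qquad
 V(\tb,\delta)=\frac{1+\sum_{k=2}^nJ_k(\tb,\delta)}{n+1}.
\]
Under $\Pr_1$, the indicators $J_2,\dots,J_n$ are independent and identically
distributed. By \eqref{eq:lip} we have the first inequality,
\begin{equation}\label{eq:sandwich}
 V(\tb_0,-\delta)\le R_1(\tb)\le V(\tb_0,\delta)\qquad\text{if }\|\tb-\tb_0\|\le\delta .
\end{equation}

Let $H=F\circ\ell^{-1}$ be the distribution function of $Z_k$. Assumption \assF\
says precisely that its density is at most $Kw(H)^\beta$. Let
$\pi=\Pr(|Z_k-z|\le h)$. On $[z-h,z+h]$ we have $w(H)\le w(H(z))+\pi$, so
$\pi\le Kh\{w(H(z))+\pi\}^\beta$. Distinguishing the cases $\pi\le w(H(z))$ and
$\pi>w(H(z))$, we find
\[
 \Pr(|Z_k-z|\le h)\le K\big\{h\,w(H(z))^\beta+h^\tau\big\}.
\]
By \eqref{eq:lip}, $J_k(\tb,\delta)$ can differ from $J_k(\mathbf 0,0)$ only if
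$|Z_k-Z_1|\le2L(h_1+h_k)$. As $Z_k$ is independent of $\Xb_k$ and $H(Z_1)=U_1$, we
get the second inequality: for $k\ge2$,
\begin{equation}\label{eq:flip}
 \Pr_1\big(J_k(\tb,\delta)\ne J_k(\mathbf 0,0)\,\big|\,\Xb_k\big)
 \le K\big\{(h_1+h_k)w_1^\beta+(h_1+h_k)^\tau\big\}.
\end{equation}
Since $h_1\ge n^{-1/2}$, we have $\E h_k\le Kh_1$ and $\E h_k^\tau\le Kh_1^\tau$.
Averaging \eqref{eq:flip} over $\Xb_k$ thus gives
\begin{equation}\label{eq:flip2}
 \Pr_1\big(J_k(\tb,\delta)\ne J_k(\mathbf 0,0)\big)\le K\sigma,
 \qquad\text{where }\sigma=h_1w_1^\beta+h_1^\tau .
\end{equation}
Note also that $J_k(\mathbf 0,0)=\ind\{U_k\le U_1\}$ almost surely.

\begin{proof}[Proof of Lemma~\ref{lem:one}(i)]
By \eqref{eq:sandwich}, every $R_1(\tb)$ lies between $V(\mathbf 0,-L)$ and
$V(\mathbf 0,L)$. Let $V$ be either of these. Under $\Pr_1$, the variable
$(n+1)V-1$ is binomial with parameters $n-1$ and $\pi$, where
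$|\pi-U_1|\le K\sigma$ by \eqref{eq:flip2}. Adding the variance and the squared
bias,
\[
 \E_1(V-U_1)^2\le\frac{w_1+K\sigma}{n}+\Big(K\sigma+\frac1n\Big)^2\le K\sigma^2 .
\]
The last step uses $w_1/n\le h_1^2w_1^{2\beta}\le\sigma^2$ and
$1/n\le h_1^\tau\le\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}(ii)]
First fix $\tb$ and $\delta$. Up to an error of at most $n^{-1/2}$, the quantity
$\sqrt n\{V(\tb,\delta)-U_1\}-G_1$ equals
\[
 \xi_n=\frac1{\sqrt n}\sum_{k=2}^n\big\{J_k(\tb,\delta)-J_k(\mathbf 0,0)\big\}.
\]
By \eqref{eq:flip2}, the variance of $\xi_n$ under $\Pr_1$ is at most
$K\sigma\to0$. To find its mean, condition also on $\Xb_2=\xb$. Then
$J_2(\tb,\delta)=\ind\{\eps_2\le y_{\xb}(n^{-1/2})\}$, where
\begin{align*}
 y_{\xb}(\lambda)&=\frac{m(\xb;\thetab+\lambda\tb)-m(\xb;\thetab)
   +s(\xb;\thetab+\lambda\tb)\,v_{\xb}(\lambda)}{s(\xb;\thetab)},\\
 v_{\xb}(\lambda)&=\ell^{-1}\Big(\ell\big(e_1(\thetab+\lambda\tb)\big)
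   +\lambda\delta\{M(\Xb_1)+M(\xb)\}\Big).
\end{align*}
We have $y_{\xb}(0)=\eps_1$ and, by the chain rule,
\[
 y_{\xb}'(0)=\{b(\xb,\eps_1)-b(\Xb_1,\eps_1)\}^\top\tb
 +\delta\,(1+|\eps_1|)\{M(\Xb_1)+M(\xb)\}.
\]
Since $F'=f$ almost everywhere, $F'(\eps_1)=f(\eps_1)$ almost surely. Hence
\[
 \sqrt n\,\big\{F\big(y_{\xb}(n^{-1/2})\big)-F(\eps_1)\big\}\to f(\eps_1)\,y_{\xb}'(0).
\]
By \eqref{eq:flip}, the left-hand side is bounded in absolute value by
$K\{M(\Xb_1)+M(\xb)\}^\tau$, which is integrable in $\xb$. Dominated convergence
gives $\E_1\xi_n\to A_1^\top\tb+\delta B$, where
$B=f(\eps_1)(1+|\eps_1|)\{M(\Xb_1)+\E M(\Xb)\}$. By Chebyshev's inequality,
\begin{equation}\label{eq:point}
 \sqrt n\{V(\tb,\delta)-U_1\}-G_1\to A_1^\top\tb+\delta B
 \qquad\text{in $\Pr_1$-probability}.
\end{equation}

Now let $0<\delta\le L$ and take a finite $\delta$-net of the ball
$\{\|\tb\|\le L\}$. Apply \eqref{eq:point} at $(\tb_0,\pm\delta)$ for each point
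$\tb_0$ of the net. By \eqref{eq:sandwich}, the supremum in (ii) is at most
$\delta(\|A_1\|+B)$ plus a term that tends to zero in $\Pr_1$-probability. As
$\delta$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}(iii)]
Equal ranks mean equal residuals. Condition on the covariates, let $p'$ be the
dimension of $\thetab$, and fix a set $\mathcal I$ of $p'+2$ indices. Suppose that
$e_i(\vthb)=y$ for all $i\in\mathcal I$, for some $\vthb\in\mathcal B$ and
$y\in\RR$. Then $(\eps_i)_{i\in\mathcal I}$ lies in the image of the map
\[
 (\vthb,y)\mapsto\Big(\frac{m(\Xb_i;\vthb)-m(\Xb_i;\thetab)+y\,s(\Xb_i;\vthb)}
 {s(\Xb_i;\thetab)}\Big)_{i\in\mathcal I}.
\]
By \assms, this is a locally Lipschitz map from an open subset of $\RR^{p'+1}$
into $\RR^{p'+2}$. Its image is therefore a Lebesgue null set. Given the
covariates, $(\eps_i)_{i\in\mathcal I}$ has a density, so the event has
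probability zero. There are only finitely many sets $\mathcal I$.
\end{proof}

\end{document}
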